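# An exact selection rule for local spin operators in the SU(n) Haldane–Shastry chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talstra and Haldane observed numerically that a local spin operator of the spin-1/2 Haldane–Shastry chain connects two Yangian multiplets exactly when their occupation sequences differ by at most one on every interval. We prove that this rule holds, in both directions, for the SU(n) chain with any $n\ge2$ and any number of sites $N$. The proof factorizes each block of matrix elements into two Yangian homomorphisms and one insertion of a spin generator. A level-zero Knizhnik–Zamolodchikov equation then shows that no allowed block vanishes. The factorization also gives the spectral weight between any two multiplets as a trace of Yang $R$-matrices, and hence the finite-size structure functions at any temperature and in any field. At positive temperature and momentum $2\pi k/N$, with $0<k<N$, they have exactly $k(N-k)+1$ lines.

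## I. Introduction

The Haldane–Shastry chain [1] is a ring of $N$ spins with inverse-square exchange. In its SU(n) form each site carries $V=\mathbb C^n$, and

$$H=\sum_{s<s'}\frac{P_{ss'}-1}{2\sin^2[\pi(s-s')/N]},\tag{1}$$

where $P_{ss'}$ exchanges two spins. The eigenstates form large Yangian multiplets, labelled by sequences of zeros and ones called motifs [2,3]. For an $n\times n$ matrix $x$, acting as $x_s$ on site $s$, the dynamical structure function is

$$S(k,\omega)=\frac1N\sum_{\nu,\nu'}\rho_\nu\,|\langle\nu'|X_k|\nu\rangle|^2\,\delta(\omega-E_{\nu'}+E_\nu),\qquad X_k=\sum_s e^{-2\pi iks/N}x_s,\tag{2}$$

with $\rho_\nu$ the Gibbs weights.

For $n=2$ and zero field, Haldane and Zirnbauer [4] computed (2) in the ground state. Talstra and Haldane [5] then found, on chains of up to 16 sites, a rule that decides which pairs of multiplets contribute. They used it to classify the excitations in a magnetic field, leaving some of the weights undetermined.

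Later work built on Uglov's polynomials [6]. It gave the zero-field ground-state result for SU(n) [7], the longitudinal function in a field at small momentum [8], and, for $n=2$, a Pieri sum for general matrix elements with closed forms in the few-spinon channels [9]. Norms and overlaps of the Yangian descendants for $n=2$ were obtained recently [10]. We know of no published proof of the rule, nor of a version for $n>2$.

Here we prove the rule for every $n\geq 2$, and compute the weights between all multiplets. Section II constructs the multiplets and Section III states the results. Section IV shows that the rule is necessary and Section V that it is sufficient. Section VI derives the weights, and Section VII compares with earlier calculations. Two appendices contain the remaining proofs.

## II. Yangian multiplets

The Yangian $Y$ of $\mathfrak{gl}_n$ [11] is generated by the entries $t_{ab}(u)$ of a matrix $T(u)$ obeying

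$$R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v),\qquad R(u)=1-P/u .$$

The coproduct is $\Delta t_{ab}=\sum_c t_{ac}\otimes t_{cb}$, the antipode is $\kappa(T)=T^{-1}$, and the coefficients of $1/u$ span $\mathfrak{gl}_n$. Let $V(j)$ be $V$ with $T(u)=R(u-j)$. The map $P-1/(l-j)$ is a homomorphism $V(j)\otimes V(l)\to V(l)\otimes V(j)$, invertible unless $|l-j|=1$.

We use the Dunkl operator construction of Ref. [3]; see also [12]. Let $F$ be the space of functions on the $N!$ orderings $(z_1,\dots,z_N)$ of the $N$th roots of unity, with the uniform probability measure. Let $K_{il}$ exchange $z_i$ and $z_l$, and put $K_i=K_{i,i+1}$. Call a vector of $F\otimes V^{\otimes N}$ *symmetric* if all $K_{il}P_{il}$ fix it. Evaluation at $z_s=e^{-2\pi is/N}$ identifies the symmetric vectors with the Hilbert space of the chain, and $X_k$ with $\sum_i z_i^kx_i$.

With $\theta_{il}=z_i/(z_i-z_l)$, the operators

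$$d_i=\tfrac{N+1}2-\sum_{l>i}\theta_{li}K_{il}+\sum_{l<i}\theta_{il}K_{il}\tag{3}$$

are self-adjoint and commute [3]. They satisfy

$$d_{i+1}=K_id_iK_i+K_i,\qquad [K_i,d_l]=0\quad(l\ne i,i+1).\tag{4}$$

Let $C$ be the cyclic permutation with $Cz_iC^{-1}=z_{i-1}$, indices taken mod $N$. From $z_l\theta_{il}K_{il}z_l^{-1}=-\theta_{li}K_{il}$ we get

$$\varpi d_i=d_{i-1}\varpi,\qquad \varpi=z_NC.\tag{5}$$

The unitary $\varpi$ is the frozen form of the cyclic operator of Knop and Sahi [13].

Appendix A shows that $F$ has an orthonormal basis $v_\sigma$, indexed by the orderings $\sigma$ of $1,\dots,N$, with

$$d_iv_\sigma=\sigma_iv_\sigma,\qquad K_iv_\sigma=\delta^{-1}v_\sigma+\sqrt{1-\delta^{-2}}\;v_{s_i\sigma},\qquad \delta=\sigma_{i+1}-\sigma_i .\tag{6}$$

Here $s_i$ exchanges the entries in places $i$ and $i+1$. The *motif* of $\sigma$ is the set $\Gamma\subset\{1,\dots,N-1\}$ of those $m$ for which $m+1$ stands to the left of $m$. By (6), the span $F_\Gamma$ of the $v_\sigma$ with motif $\Gamma$ is stable under permutations.

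Let $\mathcal H_\Gamma$ be the space of symmetric vectors in $F_\Gamma\otimes V^{\otimes N}$, with projector $\Pi_\Gamma$. Its energy is (Appendix A)

$$E_\Gamma=-\sum_{m\in\Gamma}m(N-m).\tag{7}$$

These spaces are the usual multiplets, with $\Gamma$ marking the ones of the occupation sequence. They are nonzero precisely when $\Gamma$ contains no $n$ consecutive integers [2,3,14].

We also need the same construction for a subset $J\subset\{1,\dots,N\}$ of size $k$. Call an ordering $\alpha$ of $J$ *compatible* with $\Gamma$ if each pair $m,m+1\in J$ stands in the order that $\Gamma$ prescribes. Formula (6), on vectors $v_\alpha$ with $\alpha$ compatible, defines a unitary representation $F_J$ of (4) on $k$ letters. This is Young's orthogonal form for a skew diagram [15]. Let $M_J$ be the space of symmetric vectors $\Psi=\sum_\alpha v_\alpha\otimes\Psi_\alpha$ in $F_J\otimes V^{\otimes k}$.

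Symmetry means $(P_{i,i+1}-\delta^{-1})\Psi_\alpha=\sqrt{1-\delta^{-2}}\,\Psi_{s_i\alpha}$. Consequently

$$T(u)=R_{01}(u-d_1)\cdots R_{0k}(u-d_k)\tag{8}$$

preserves $M_J$, and each map $\Psi\mapsto\Psi_\alpha$ embeds $M_J$ in $V(\alpha_1)\otimes\cdots\otimes V(\alpha_k)$. On $M_J$ one also has the Lax form ([3] and Appendix A)

$$T(u)=1-\sum_{i=1}^kP_{0i}\,(u-K_{1i}d_1K_{1i})^{-1}.\tag{9}$$

Thus $t_{ab}(u)^\dagger=t_{ba}(u)$ for real $u$. This operation reverses the coproduct. Hence, for modules of this kind, *the adjoint of a homomorphism $M\to A\otimes A'$ is a homomorphism $A'\otimes A\to M$.*

## III. Structure functions and the selection rule

Define the distance between two motifs by

$$\operatorname{dist}(\Gamma,\Gamma')=\max_I\big|\,|\Gamma\cap I|-|\Gamma'\cap I|\,\big|,$$

where $I$ runs over the intervals of $\{1,\dots,N-1\}$.

**RULE.** *Let $n\ge2$, and let $\Gamma\ne\Gamma'$ label nonzero multiplets. For every site $s$ and every traceless matrix $x\neq0$,*

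$$\Pi_{\Gamma'}\,x_s\,\Pi_\Gamma\ne0\iff\operatorname{dist}(\Gamma,\Gamma')=1 .$$

*Moreover, $\Pi_{\Gamma'}O\,\Pi_\Gamma=0$ for every operator $O$ on $r$ sites if $\operatorname{dist}(\Gamma,\Gamma')>r$.*

For $\Gamma=\Gamma'$ the block is $1/N$ times the total spin $\sum_s x_s$. It vanishes only for a multiplet that carries no spin.

The distance is one exactly when the partial sums of $1_{\Gamma'}-1_\Gamma$, including the empty sum, take two adjacent values. Equivalently, there is a nonempty proper subset $J\subset\{1,\dots,N\}$, necessarily unique, with

$$1_{\Gamma'}(m)-1_\Gamma(m)=1_J(m)-1_J(m+1),\qquad 1\le m<N.\tag{10}$$

We shall see that only $X_k$ with $k=|J|$ contributes. By (7), the energy transfer depends on $J$ alone:

$$E_{\Gamma'}-E_\Gamma=\omega_J=\sum_{j\in J}(2j-N-1).\tag{11}$$

To state the weights, choose compatible orderings $\alpha$ of $J$ and $\gamma$ of its complement $J^c$. Label the factors of $V^{\otimes N}$ by $1,\dots,N$ and put

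$$R_{jl}=1+\frac{P_{jl}}{l-j},\qquad \mathcal R_\alpha=\prod_{i<i'}R_{\alpha_i\alpha_{i'}},\qquad G_{\alpha\gamma}=\prod_{l\in\gamma}^{\rightarrow}\ \prod_{j\in\alpha}^{\leftarrow}R_{jl}.\tag{12}$$

The product $\mathcal R_\alpha$ is ordered lexicographically in $(i,i')$. An arrow says whether an ordering is read forwards or backwards. Let $\mathcal M$ be the range of $\mathcal R_\alpha\mathcal R_\gamma$, and let $x_J=\sum_{j\in J}x_j$.

**WEIGHTS.** *If (10) holds and $k=|J|$, then for all $g\in GL_n$ and all matrices $x$,*

$$\operatorname{Tr}\big(g^{\otimes N}\,\Pi_\Gamma X_k^\dagger\,\Pi_{\Gamma'}X_k\big)=\operatorname{Tr}_{\mathcal M}\big(g^{\otimes N}\,G_{\alpha\gamma}\,x_J^\dagger\,G_{\gamma\alpha}\,x_J\big).\tag{13}$$

For example, take $N=n=2$, $J=\{1\}$, $g=1$ and $x=\sigma^z$. The right side is $\operatorname{Tr}[(1+P)\sigma^z_1(1-P)\sigma^z_1]=4$. This is the squared triplet–singlet element of $X_1=\sigma_2^z-\sigma_1^z$.

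## IV. Forbidden transitions

At the roots of unity, $\prod_{l\ne i}(1+yz_l)=\sum_{r=0}^{N-1}(-yz_i)^r$. So $(-z_i)^{k-1}$ is the elementary symmetric function of degree $k-1$ in the other coordinates. For $1\le k\le N$ this gives

$$X_k=(-1)^{k-1}\sum_{|I|=k}\Big(\prod_{i\in I}z_i\Big)\sum_{i\in I}x_i .\tag{14}$$

Between symmetric vectors all subsets $I$ contribute equally, so we take $I$ to be the last $k$ places. We have $\varpi^k=z_{N-k+1}\cdots z_NC^k$. Also, a symmetric vector is fixed by $C^k\mathsf P$, where $\mathsf P$ moves the first $k$ spins to the end. Therefore

$$\langle\Psi'|X_k|\Psi\rangle=(-1)^{k-1}\binom Nk\langle\Psi'|\,\varpi^k\,\mathsf P\,(x_1+\dots+x_k)\,|\Psi\rangle.\tag{15}$$

Write an ordering as $\sigma=\alpha\gamma$, where $\alpha$ lists its first $k$ entries, and let $J$ be the set of these entries. By (5), $\varpi^kv_{\alpha\gamma}$ is a phase times $v_{\gamma\alpha}$. The motifs of $\alpha\gamma$ and $\gamma\alpha$ are related by (10). Hence $\Pi_{\Gamma'}X_k\Pi_\Gamma=0$ unless (10) holds with $|J|=k$.

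Each $x_s$ is a linear combination of $X_1,\dots,X_N$, so the rule is necessary. An operator on $r$ sites is a sum of products of $r$ one-site operators. The last claim of the rule thus follows from the triangle inequality.

Now suppose that (10) holds. Then $\Gamma$ and $\Gamma'$ define the same modules $M_J$ and $M_{J^c}$. The components $\Psi_{\alpha\gamma}$ and $\Psi'_{\gamma\alpha}$ give injective homomorphisms

$$\iota:\mathcal H_\Gamma\to M_J\otimes M_{J^c},\qquad \iota':\mathcal H_{\Gamma'}\to M_{J^c}\otimes M_J .$$

The adjoint of $\iota'$ is a surjective homomorphism $p:M_J\otimes M_{J^c}\to\mathcal H_{\Gamma'}$.

The operator $\varpi^k$ intertwines the permutations inside the two blocks. By (6), the phase above is therefore independent of $\alpha$ and $\gamma$. Equation (15) becomes

$$\Pi_{\Gamma'}X_k\Pi_\Gamma=\eta\binom Nk\;p\,(x\otimes1)\,\iota,\qquad|\eta|=1,\tag{16}$$

where $x$ acts as the total spin generator of $M_J$. The block of $x_s$ equals (16) times $e^{2\pi iks/N}/N$.

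## V. Allowed transitions

Write $\Delta y=\sum y_{(1)}\otimes y_{(2)}$, and let $Y$ act on linear maps between modules by

$$\operatorname{ad}(y)O=\sum y_{(1)}\,O\,\kappa(y_{(2)}).$$

Homomorphisms are invariant under this action. Also $\operatorname{ad}(y)(OO')=\sum\operatorname{ad}(y_{(1)})O\,\operatorname{ad}(y_{(2)})O'$ and $\operatorname{ad}(y)(O\otimes1)=\operatorname{ad}(y)O\otimes1$.

**PROPOSITION.** *For any $J$ and $\Gamma$, an ad-stable subspace $\mathcal N\subset\operatorname{End}(M_J)$ that contains the identity and $\mathfrak{gl}_n$ is all of $\operatorname{End}(M_J)$.*

The image of $Y$ is such a subspace, so the Proposition includes the known irreducibility of $M_J$ [16]. Its content is that the *linear span* of the adjoint orbit of $\mathfrak{gl}_n$ already suffices.

### The rule from the Proposition

Suppose that (16) vanishes for one traceless $x\ne0$. The traceless matrices for which it vanishes form an ideal of $\mathfrak{sl}_n$, so it vanishes for all of them. It also vanishes for $x=1$, since then $X_k=0$ for $0<k<N$.

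The space of $O\in\operatorname{End}(M_J)$ with $p(O\otimes1)\iota=0$ is ad-stable. By the Proposition it is everything. Hence $p$ annihilates

$$(\operatorname{End}(M_J)\otimes1)\,\iota(\mathcal H_\Gamma)=M_J\otimes L,$$

where $L$ is a nonzero subspace of $M_{J^c}$.

This space is a submodule, because $y(O\otimes1)=\sum(\operatorname{ad}(y_{(1)})O\otimes1)\,y_{(2)}$. On it $T(u)$ is the product of the matrices $T(u)$ of the two factors, and the first of these is invertible. So $L$ is a submodule, and $L=M_{J^c}$ by irreducibility. Then $p=0$, which contradicts its surjectivity onto $\mathcal H_{\Gamma'}\neq0$. This proves the rule.

### Proof of the Proposition

Put $M=M_J$ and $k=|J|$. Let $f(u)=\prod_{j\in J}[1-(u-j)^{-2}]$, and define

$$\bar T(u)=f(u)T(u)^{-1}=\Big(1+\frac{P_{0k}}{u-d_k}\Big)\cdots\Big(1+\frac{P_{01}}{u-d_1}\Big),\tag{17}$$

with entries $\bar t_{ab}(u)$. Let $t$ denote transposition in the space $0$. Since $(P^t)^2=nP^t$, we have $(1+P^t/u)(1-P^t/(u+n))=1$. Therefore

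$$\bar T(u)^t\;T(u+n)^t=1.\tag{18}$$

We use the following fact, proved in Appendix B.

**LEMMA.** *$\mathcal N$ contains all products $t_{ab}(v)\bar t_{cd}(u)$ and $x\,t_{ab}(v)\bar t_{cd}(u)$ with $x\in\mathfrak{gl}_n$.*

We argue by induction on $k$. The cases $k=0$ and $M=0$ are trivial.

*Removing one element of $J$.* Call $j\in J$ a *source* if some compatible ordering begins with $j$. By (9), $T(u)$ has poles on $M$ only at sources. Let $j$ be the largest source, put $M'=M_{J\setminus\{j\}}$, and mark operators on $M'$ by a prime.

Since $n\ge2$, removing $j$ does not make $j+n$ a source. So $T'(u)$ is regular at $u=j+n$. By (17), $\bar T'(u)$ is regular at $u=j$. Equation (18) then shows that $\bar T'(j)^t$ is invertible.

The components $\Psi_\alpha$ with $\alpha_1=j$ define an injective homomorphism $\iota:M\to V(j)\otimes M'$. Its adjoint is a surjective homomorphism $p:M'\otimes V(j)\to M$. Write $\iota\Psi=\sum_ae_a\otimes\iota_a\Psi$ and $p(\Psi'\otimes e_a)=p_a\Psi'$. From (9),

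$$\operatorname{Res}_{v=j}\,t_{ab}(v)=-k\,p_b\,\iota_a.\tag{19}$$

*A homomorphism onto $\operatorname{End}(M)$.* The map $B(e_c\otimes\Psi')=\sum_a\bar t'_{ac}(j)\Psi'\otimes e_a$ is a homomorphism $V(j)\otimes M'\to M'\otimes V(j)$, being a product of the elementary ones of Section II. Hence

$$\Xi(O\otimes E)=p\,(O\otimes1)\,B\,(E\otimes1)\,\iota$$

is a homomorphism $\operatorname{End}(M')\otimes\operatorname{End}(V(j))\to\operatorname{End}(M)$. On matrix units,

$$\Xi(O\otimes E_{cd})=\sum_ap_a\,O\,\bar t'_{ac}(j)\,\iota_d.\tag{20}$$

Because $\bar T'(j)^t$ is invertible, the image of $\Xi$ contains every $p_aO\iota_d$. These operators span $\operatorname{End}(M)$, since $p$ is surjective and $\iota$ is injective.

Let $\mathcal N'$ be the space of those $O$ with $\Xi(O\otimes E)\in\mathcal N$ for all $E$. It is ad-stable, since

$$\Xi(\operatorname{ad}(y)O\otimes E)=\sum\operatorname{ad}(y_{(1)})\,\Xi\big(O\otimes\operatorname{ad}(\kappa y_{(2)})E\big).$$

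By induction, it remains to show that $\mathcal N'$ contains the identity and $\mathfrak{gl}_n$.

*The generators.* As $p$ commutes with $\mathfrak{gl}_n$, we have $p_ax=xp_a-\sum_bx_{ba}p_b$. By (20), it is therefore enough that $\mathcal N$ contain $p_a\bar t'_{bc}(j)\iota_d$ and $x\,p_a\bar t'_{bc}(j)\iota_d$. Equation (17) gives

$$\iota_d\,\bar t_{bc}(u)=\bar t'_{bc}(u)\,\iota_d+\frac{\delta_{cd}}{u-j}\sum_e\bar t'_{be}(u)\,\iota_e ,$$

which is solved by

$$\bar t'_{bc}(u)\,\iota_d=\iota_d\,\bar t_{bc}(u)-\frac{\delta_{cd}}{u-j+n}\sum_e\iota_e\,\bar t_{be}(u).\tag{21}$$

Multiply (21) on the left by $p_a$ or by $xp_a$, and use (19). The Lemma puts the result in $\mathcal N$ for generic $u$. The left side is regular at $u=j$, so it lies in $\mathcal N$ there as well. This completes the proof.

## VI. The spectral weights

We return to the maps $\iota$ and $p$ of (16). Let $\mathcal S_k=\sum_{w\in S_k}K_wP_w$ be the unnormalized symmetrizer. Cherednik's fusion formula ([15] and Appendix A) states that

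$$\big(\mathcal S_k(v_\alpha\otimes\xi)\big)_\alpha=\mathcal R_\alpha\,\xi.\tag{22}$$

The vectors $\mathcal S_k(v_\alpha\otimes\xi)$ span $M_J$, because the adjoint map $\Psi\mapsto\Psi_\alpha$ is injective. Taking the $\alpha\gamma$ component thus identifies $M_J\otimes M_{J^c}$ with $\mathcal M$.

The operator $\iota^\dagger$ is the projector $\mathcal S_N/N!$. It sends $(\mathcal S_k\otimes\mathcal S_{N-k})(v_{\alpha\gamma}\otimes\xi)$ to $\binom Nk^{-1}\mathcal S_N(v_{\alpha\gamma}\otimes\xi)$. The Yang–Baxter equation gives $\mathcal R_{\alpha\gamma}=G_{\alpha\gamma}\mathcal R_\alpha\mathcal R_\gamma$. So by (22), and by the same argument for $\iota'$, we have on $\mathcal M$

$$\iota\iota^\dagger=\binom Nk^{-1}G_{\alpha\gamma},\qquad p^\dagger p=\binom Nk^{-1}G_{\gamma\alpha}.$$

Inserting (16) in the left side of (13) and using the cyclicity of the trace now proves (13).

Add a field $-\sum_sh_s$ to $H$, with $h$ a real diagonal matrix. Let $x\ne0$ be traceless with $[h,x]=\epsilon x$. This covers the longitudinal and all transverse functions. For $0<k<N$, inverse temperature $\beta$ and partition function $Z$,

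$$S(k,\omega)=\frac1{NZ}\sum_{|J|=k}\delta(\omega-\omega_J+\epsilon)\sum_\Gamma e^{-\beta E_\Gamma}\operatorname{Tr}_{\mathcal M}\Big((e^{\beta h})^{\otimes N}G_{\alpha\gamma}\,x_J^\dagger\,G_{\gamma\alpha}\,x_J\Big).\tag{23}$$

The inner sum runs over the motifs $\Gamma$ of the orderings that begin with the elements of $J$. The ground-state functions are the limit $\beta\to\infty$.

For finite $\beta$, every $J$ contributes a positive weight. Indeed, the motifs

$$\Gamma=\{m: m\notin J,\ m+1\in J\},\qquad\Gamma'=\{m: m\in J,\ m+1\notin J\}$$

satisfy (10). Neither contains two consecutive integers, so both multiplets are nonzero and the rule applies. By (11), the lines of $S(k,\omega)$ are therefore exactly

$$\omega+\epsilon=-k(N-k),\ -k(N-k)+2,\ \dots,\ k(N-k).$$

The bound $k(N-k)$ is the one-magnon energy. No weight lies beyond it at any temperature.

## VII. Comparison with earlier calculations

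For $n=2$ the rule is Rule 1 of Ref. [5]. That paper deduced from it that a spin operator creates at most two spinons and two magnons over the ground state in a field. This classification is now unconditional. The weights left open there, of types $(ii)^a$, $(vi)^a$ and $(vi)^b$, belong to Yangian descendants. They are included in (13), which sums over the whole final multiplet.

For general $n$, zero field and $N$ divisible by $n$, the ground state is a singlet. Its motif has zeros at the multiples of $n$, which cut $\{1,\dots,N\}$ into $N/n$ blocks of length $n$. The nonzero multiplets at distance one are those with $N/n+1$ blocks. These are the $n$-spinon multiplets, in agreement with Ref. [7].

Sufficiency is not a formal consequence of Section IV. That section uses only permutations, and its vanishing argument applies equally to the $su(1|1)$ chain. But that chain is a free Fermi gas [17]. There a one-site operator changes at most two occupation numbers, whereas distance one allows arbitrarily many changes.

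The products $G_{\alpha\gamma}$ have the form found in spin Macdonald operators [18]. Their arguments here are the integers $1,\dots,N$ that label momenta, in place of particle coordinates.

## VIII. Conclusion

In every SU(n) Haldane–Shastry chain, a local spin connects two distinct multiplets exactly when their motifs are at distance one. The subset $J$ in (10) fixes the momentum and energy transfer, and (13) gives the weight.

Three limitations remain. The rule concerns whole multiplets, so elements between particular states can still vanish. For operators on $r\ge2$ sites we have proved only necessity. Finally, (23) is an exact finite sum, and we have not evaluated its thermodynamic limit.

## Appendix A

*The basis (6).* Since $\sum_{l\ne i}\theta_{il}=(N-1)/2$, the constant function has $d_i=i$. Let $v$ be a unit joint eigenvector with eigenvalues $\sigma$. By (4), $K_iv-v/\delta$ has eigenvalues $s_i\sigma$ and squared norm $1-\delta^{-2}$. We can thus exchange neighbouring entries that are not consecutive integers, and such exchanges connect all orderings with a given motif.

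By (5), we can also move the first entry $j$ to the end. This moves a one of the motif from $j-1$ to $j$, where positions $0$ and $N$ are ignored. If $m$ is the largest element of $\Gamma$, then $m+1$ can be brought to the front. So the last one can be pushed to $N$ and removed, and by repetition we reach $\Gamma=\emptyset$.

All these steps are reversible. Hence all $N!$ orderings occur, and each occurs once because $\dim F=N!$. An irreducible representation of (4) with commuting self-adjoint $d_i$ is determined by their joint spectrum [15]. The phases can therefore be chosen to give (6).

*The energy (7).* On symmetric vectors $H$ equals $H_F=2\sum_{i<l}(K_{il}-1)/|z_i-z_l|^2$. Using $|z_l-z_N|^2=-(z_l-z_N)^2/z_lz_N$, we find

$$[H_F,z_N]=2\sum_{l<N}\theta_{Nl}K_{lN}\,z_N=(2d_N-N-1)\,z_N .$$

Let $\hat E$ act as $E_\Gamma$ on $F_\Gamma$. Moving a one from $j-1$ to $j$ changes (7) by $2j-N-1$. Since $z_N=\varpi C^{-1}$, the operator $\hat E$ has the same commutator with $z_N$ as $H_F$. So $H_F-\hat E$ commutes with $z_N$ and with all permutations, and is a scalar. It annihilates the constant function, so it is zero.

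*The Lax form (9).* Put $D_i=K_{1i}d_1K_{1i}$. For $i\ge2$ put $D_i'=K_{2i}d_2K_{2i}=D_i+K_{1i}$, which commutes with $d_1$. Assume (9) for the factors $2,\dots,k$ and multiply by $R_{01}(u-d_1)$. Use $P_{01}P_{0i}=P_{0i}P_{1i}$, and replace $P_{1i}$ by $K_{1i}$ acting directly on the symmetric vector. For $i\geq2$ the coefficient of $-P_{0i}$ becomes

$$(u-D_i')^{-1}\big[1-K_{1i}(u-D_i)^{-1}\big]=(u-D_i)^{-1},$$

as required.

*The fusion formula (22).* Write $\mathcal S_k=(1+\sum_{i>1}K_{1i}P_{1i})\,\mathcal S_{k-1}$, where $\mathcal S_{k-1}$ acts on the places $2,\dots,k$. We have $K_{1i}D_i'-d_1K_{1i}=1$. So the compression of $K_{1i}$ to the eigenspace $d_1=\alpha_1$ is $(D_i'-\alpha_1)^{-1}$.

By (9), the compressed first factor is $T(\alpha_1)$ for the places $2,\dots,k$, with spin 1 as auxiliary space. By (8), it acts on the $\alpha$ component as $R_{\alpha_1\alpha_2}\cdots R_{\alpha_1\alpha_k}$. Induction gives (22).

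## Appendix B

We prove the Lemma. The derivation of a difference equation from a cyclic property is the one familiar for traces of vertex operators [19]; for the level-zero equations see [20].

Let $Q=\operatorname{End}(M)/\mathcal N$ and let $\pi$ be the quotient map. It is a homomorphism that annihilates $1$ and $\mathfrak{gl}_n$. Put $T^V=T$ and $T^{V^*}=(T^{-1})^t$, and let $\Omega=\sum E_{ab}\otimes E_{ba}$ act on any pair of $\mathfrak{gl}_n$-modules. For $W,W'\in\{V,V^*\}$ we have three facts.

1. $T^W$ has the matrix coproduct, and $T^W(u)=1-\Omega/u+O(u^{-2})$.
2. On $M$, $\kappa^2T^W(u)=f(u)^{\pm1}T^W(u+n)$, by (18). Here $f=1+O(u^{-2})$.
3. $T^W$ and $T^{W'}$ obey an exchange relation with $R^{WW'}(u)=1-\Omega/u+O(u^{-2})$. It follows from the defining relation by inversion and transposition.

For $m\le3$, take $m$ such matrices, in separate auxiliary spaces, and set

$$\Phi(u_1,\dots,u_m)=\pi\big(T_1(u_1)\cdots T_m(u_m)\big).$$

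*The differential equation.* In any Hopf algebra, $yO=\sum\operatorname{ad}(y_{(1)})\big(O\,\kappa^2(y_{(2)})\big)$. Use this to move $T_1$ to the right end, and fact 3 to bring it back. The result is

$$\Phi(u_1,\dots)=f(u_1)^{\pm1}\;T_1^Q(u_1)\;\mathbf R\;\Phi(u_1+n,\dots)\;\mathbf R^{-1}.\tag{B1}$$

Here $T_1^Q$ is the action on $Q$, and $\mathbf R$ is an ordered product of the matrices $R_{1l}(u_1+n-u_l)$.

Suppose $\Phi\ne0$. Let $\varphi$ be its lowest homogeneous part as a series in the $1/u_i$, of degree $q$. Since $\pi(1)=\pi(\mathfrak{gl}_n)=0$, we have $q\ge2$. Scale all $u_i$ to infinity in (B1). Reordering the factors does not change $\varphi$, so for every $i$

$$n\,\partial_i\varphi=\frac{\Omega_{iQ}\,\varphi}{u_i}+\sum_{l\ne i}\frac{[\Omega_{il},\varphi]}{u_i-u_l}.\tag{B2}$$

Project $Q$ onto an irreducible $\mathfrak{gl}_n$-summand on which $\varphi\ne0$. Its highest weight $\mu$ occurs in $(V\otimes V^*)^{\otimes m}$. So the entries of $\mu$ sum to zero, and its negative entries sum to at least $-m$.

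*The total degree.* Multiply (B2) by $u_i$ and sum over $i$. The map $\varphi$ intertwines the actions of $\mathfrak{gl}_n$, so it commutes with the total Casimir operator. This gives

$$\sum_i\Omega_{iQ}\varphi+\sum_{i<l}[\Omega_{il},\varphi]=-\tfrac12c(\mu)\varphi,\qquad c(\mu)=\sum_a\mu_a(\mu_a+n+1-2a).$$

By Euler's identity,

$$c(\mu)=2nq.\tag{B3}$$

*The degree in one variable.* Let $r$ be the degree of $\varphi$ in $1/u_i$, for an $i$ with $r\ge1$. The most singular term of (B2) as $u_i\to0$ shows that $-nr$ is an eigenvalue of $\Omega_{iQ}$.

Suppose that the $i$th auxiliary space is $V$; the case of $V^*$ is dual. The eigenvalues are then $\mu_a+1-a$, for those $a$ such that adding 1 to $\mu_a$ gives a dominant weight. With $\ell=n+1-a$, we obtain

$$\mu_a=-\ell-n(r-1).$$

The last $\ell$ entries of $\mu$ are all at most $\mu_a$. Hence $\ell\,[\ell+n(r-1)]\le m\le3$, which forces $\ell=1$ and leaves two cases.

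- If $r=1$, then $\mu_n=-1$ and $\mu_{n-1}\ge0$, so $\mu=(1,0,\dots,0,-1)$. Then (B3) gives $q=1$, which is excluded.
- Otherwise $r=2$, $n=2$, $m=3$ and $\mu=(3,-3)$. Then (B3) gives $q=6$.

Thus $\Phi=0$ whenever $m\le2$, and also when $m=3$ and $n\ge3$. The elements of $\mathfrak{gl}_n$ are coefficients of $T$, so the Lemma is proved for $n\ge3$. For $n=2$ and $m=3$, we have shown that $\Phi$ has no term of degree below 6.

*The case $n=2$.* Let $\Phi_x=\pi\big(x\,T^V_1(u_1)\,T_2^{V^*}(u_2)\big)$. The commutator of $x$ with $T^W$ is linear in the entries of $T^W$, and $\pi$ annihilates products of two entries. So $x$ can be moved freely inside $\pi$, and $\Phi_x$ satisfies (B1) in both variables.

If $\Phi_x\ne0$, its lowest homogeneous part therefore satisfies (B2). Its values lie in representations of spin at most 3, where $\Omega_{iQ}\ge-4$. So it has degree at most 2 in each $1/u_i$. But then the function $\Phi$ with $m=3$ has a nonzero term of degree at most $1+2+2=5$, a contradiction. Hence $\Phi_x=0$, and the Lemma holds for $n=2$ as well.

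## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, *ibid.* **60**, 639 (1988).

[2] F. D. M. Haldane, Z. N. C. Ha, J. C. Talstra, D. Bernard and V. Pasquier, Phys. Rev. Lett. **69**, 2021 (1992).

[3] D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier, J. Phys. A **26**, 5219 (1993).

[4] F. D. M. Haldane and M. R. Zirnbauer, Phys. Rev. Lett. **71**, 4055 (1993).

[5] J. C. Talstra and F. D. M. Haldane, cond-mat/9405043; J. C. Talstra, thesis, cond-mat/9509178.

[6] D. Uglov, Commun. Math. Phys. **191**, 663 (1998).

[7] T. Yamamoto, Y. Saiga, M. Arikawa and Y. Kuramoto, cond-mat/9912244 and cond-mat/9912272.

[8] M. Arikawa and Y. Saiga, J. Phys. A **39**, 10603 (2006).

[9] S. Peysson, cond-mat/0302333.

[10] Y. Jiang, J. Lamers and Y. Miao, arXiv:2606.20168.

[11] A. Molev, *Yangians and Classical Lie Algebras* (AMS, 2007).

[12] K. Takemura and D. Uglov, solv-int/9611006; J. Lamers and D. Serban, arXiv:2212.01373.

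[13] F. Knop and S. Sahi, Invent. Math. **128**, 9 (1997).

[14] A. N. Kirillov, A. Kuniba and T. Nakanishi, Commun. Math. Phys. **185**, 441 (1997); P. Bouwknegt and K. Schoutens, q-alg/9703021.

[15] I. V. Cherednik, Funct. Anal. Appl. **20**, 76 (1986); A. Ram, J. Algebra **260**, 367 (2003).

[16] M. Nazarov and V. Tarasov, J. Reine Angew. Math. **496**, 181 (1998).

[17] F. D. M. Haldane, cond-mat/9401001.

[18] J. Lamers, V. Pasquier and D. Serban, Commun. Math. Phys. **393**, 61 (2022).

[19] M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models* (AMS, 1995).

[20] A. Nakayashiki, S. Pakuliak and V. Tarasov, q-alg/9712002.
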